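# THE CLASSIFICATION OF F-ZIPS BY COUNTING POINTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Moonen and Wedhorn that classifies $F$-zips and, more generally, the orbits of a reductive group on their varieties $Z_J$. A comparison of lengths in the Weyl group shows that the standard objects are pairwise non-isomorphic. The vanishing of the differential of Frobenius bounds their automorphism groups. A count of points over finite fields then shows that the list is complete, and gives the dimensions of the orbits at the same time.

## Introduction

Consider a smooth proper variety in characteristic $p>0$ with degenerating Hodge–de Rham spectral sequence. Its de Rham cohomology carries two filtrations, whose graded pieces agree up to a Frobenius twist. Moonen and Wedhorn [8] named such a structure an *$F$-zip*, and they proved the three theorems below. The purpose of this note is to give a simpler proof of them.

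Fix a type $\tau$, that is, a list of ranks for the graded pieces. Let $n_1,\dots,n_r$ be the non-zero ranks and $n$ their sum. Write ${}^JW$ for the set of shortest representatives of $(S_{n_r}\times\cdots\times S_{n_1})\backslash S_n$. For $w\in{}^JW$ there is a standard $F$-zip $\underline M^w$ over $\mathbb F_p$; see (1.2).

**Theorem 1.** *Over an algebraically closed field of characteristic $p$, every $F$-zip of type $\tau$ is isomorphic to the base change of $\underline M^w$ for exactly one $w\in{}^JW$.*

**Theorem 2.** *Let $\underline M$ be an $F$-zip of type $\tau$ over an $\mathbb F_p$-scheme $S$. There is a partition of $S$ into locally closed subschemes $S^w$, $w\in{}^JW$, with the following property: a morphism $S'\to S$ factors through $S^w$ if and only if $\underline M_{S'}$ and $\underline M^w_{S'}$ are fppf-locally isomorphic.*

The general result of [8] concerns a variety $Z_J$ attached to a possibly disconnected reductive group over $\mathbb F_q$ and a set $J$ of simple reflections; see (4.1). The identity component $G$ acts on it. Let now $W$ be the Weyl group of $G$, let ${}^JW$ be the set of shortest representatives of $W_J\backslash W$, and let $\mathrm{Par}_J$ be the variety of parabolics of type $J$.

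**Theorem 3.** *Over any algebraically closed extension of $\mathbb F_q$, the points $z_w$, $w\in{}^JW$, of (4.2) form a system of representatives for the $G$-orbits in $Z_J$. The orbit $O^w$ of $z_w$ satisfies*
$$\operatorname{codim}(O^w,Z_J)=\dim(\mathrm{Par}_J)-\ell(w).$$

This combines Theorems 3 and 4 of [8]. We also recover the scheme-theoretic form of the statement, [8], (3.25).

The original proof adapts a construction of Lusztig [7]. A pair of parabolics is refined repeatedly, the orbits are followed through the resulting tower of varieties, and the sequences of relative positions that occur are matched with ${}^JW$ by a combinatorial theorem. He [4] treats the Frobenius-twisted action on Lusztig's varieties by combining the refinement process with his theory of minimal length elements in partial conjugacy classes. Pink, Wedhorn and Ziegler [9] argue by induction, passing to a smaller problem on a Levi subgroup and using results of Kilmoyer and Howlett on double cosets. They also treat arbitrary isogenies and closure relations, which we do not consider. The refinement method is axiomatized in [5].

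The proof given here needs neither refinement nor induction on the group. As in [9], the problem is first expressed through the action of a group $E\subset P\times Q$ on $G$, where $P$ and $Q$ are parabolics. There are then three steps.

1. The elements of ${}^JW$ lie in different orbits (Lemma (3.2)).
2. The stabilizer of $w\in{}^JW$ has unipotent identity component, of dimension at most $\dim(\mathrm{Par}_J)-\ell(w)$ (Lemma (3.3)).
3. Hence, over a large finite field, the orbit of $w$ has at least as many points as the Bruhat cell $PwB$. These cells partition $G$, so there is no room for another orbit, and all the inequalities are equalities.

The idea of the last step is due to Vasiu. In the setting of Shimura $F$-crystals he shows, by comparison with the Bruhat decomposition, that $[W:W_J]$ distinct orbits of the expected dimensions must be all the orbits ([11], Theorem 6.1(b)). In that setting he also proves that the connected stabilizers are unipotent and computes their dimensions. His classification, however, starts from Kraft's theorem for $\mathrm{GL}_n$ and depends on the type of the group. Lopuhaä-Zwakenberg [6] uses the point count in the opposite direction, to deduce a zeta function from the classification. What the present note contributes is the direct proof of the first two steps, which allows the count to prove the whole theorem for all reductive groups at once.

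Sections 1 and 2 contain definitions and textbook facts. The three steps are carried out in Section 3, and Section 4 translates the outcome into Theorems 1–3. Section 5, which is not needed for these theorems, checks that our orbits and their labels agree with the subschemes defined in [8].

## 1. F-zips and standard F-zips

**(1.1)** Let $S$ be an $\mathbb F_p$-scheme. An *$F$-zip* $\underline M=(M,C^\bullet,D_\bullet,\varphi_\bullet)$ over $S$ consists of a vector bundle $M$, a descending filtration $C^\bullet$, an ascending filtration $D_\bullet$, and isomorphisms
$$\varphi_i\colon(\mathrm{gr}^i_C)^{(p)}\xrightarrow{\ \sim\ }\mathrm{gr}_i^D\qquad(i\in\mathbb Z).$$
Both filtrations are finite, run between $0$ and $M$, and consist of local direct summands. The *type* of $\underline M$ is the function $\tau(i)=\operatorname{rk}(\mathrm{gr}^i_C)$.

**(1.2) Standard F-zips:** Let $\tau$ have support $i_1<\dots<i_r$, and put $n_j=\tau(i_j)$ and $n=\sum n_j$. Cut $\{1,\dots,n\}$ into consecutive intervals in two ways: as $\Gamma_r,\dots,\Gamma_1$ and as $\Delta_1,\dots,\Delta_r$, in these orders, with $|\Gamma_j|=|\Delta_j|=n_j$. Let $x\in S_n$ map each $\Gamma_j$ increasingly onto $\Delta_j$. The set ${}^JW$ consists of the $w\in S_n$ such that $w^{-1}$ is increasing on each $\Gamma_j$.

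For $w\in{}^JW$, let $\underline M^w$ be the space $\mathbb F_p^n$ with
$$C^i=\langle e_m : m\in\Gamma_j,\ i_j\ge i\rangle,\qquad D_i=\langle e_{w(m)} : m\in\Delta_j,\ i_j\le i\rangle,$$
$$\varphi_{i_j}\bigl(e_m^{(p)}\bigr)=e_{wx(m)}\quad\text{for } m\in\Gamma_j .$$
Up to a change of basis and the conventions for permutations and blocks, these are the objects of [8], (1.9).

## 2. Bruhat cells and rational points of orbits

**(2.1)** In this section and the next we work with varieties over $k=\overline{\mathbb F}_p$. Subgroups carry their reduced structure, and ${}^gX$ means $gXg^{-1}$.

Let $G$ be a connected reductive group and $B=TU$ a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. Let $(W,I)$ be the Weyl group with its simple reflections, $\ell$ the length and $\le$ the Bruhat order. Choose representatives $\dot w\in N_G(T)$. Let $P\supset B$ be the parabolic of type $J\subset I$, with unipotent radical $U_P$ and Levi subgroup $L\supset T$. Put
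$$N=U\cap L,\qquad d=\dim U_P=\dim(\mathrm{Par}_J).$$

We use the following standard facts; see [1], Chapter 2, and [2], §§14 and 21.

(a) Let $w\in{}^JW$. Then $\ell(yw)=\ell(y)+\ell(w)$ for $y\in W_J$, and no reduced word for $w$ begins with a letter from $J$. Moreover $w^{-1}$ preserves the sign of every root of $L$; in particular $N\subset{}^wU$.

(b) For $w,z\in W$ we have $BwBzB\subset\bigcup_{z'\le z}Bwz'B$. If $\ell(wz)=\ell(w)+\ell(z)$ then $BwBzB=BwzB$.

(c) A closed subgroup of ${}^wU$ normalized by $T$ is the product, in any order, of the root groups it contains. We have $\dim(U\cap{}^wU)=\dim U-\ell(w)$.

(d) The variety $P\backslash G$ is the disjoint union of the affine spaces $P\backslash PwB$, $w\in{}^JW$, of dimension $\ell(w)$. Hence for every sufficiently large finite field $\kappa\subset k$,
$$|G(\kappa)|=|P(\kappa)|\sum_{w\in{}^JW}|\kappa|^{\ell(w)} .$$

Here and below, "sufficiently large" means "containing a suitable fixed finite field".

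**(2.2)** We shall twice use the following remark. If the identity map of a variety $Y$ factors through a morphism whose differential vanishes everywhere, then all tangent spaces of $Y$ are zero, and so $Y$ is finite.

**(2.3)** Let a smooth algebraic group over a field act on a variety. The orbit of a rational point $z$ is a smooth locally closed subscheme, its formation commutes with field extensions, and the orbit map onto it is faithfully flat. Thus an $S$-valued point lies in the orbit if and only if it is fppf-locally a translate of $z$.

The next lemma is a well-known consequence of Lang's theorem; compare [6], Section 2.

**(2.4) Lemma:** *Let a connected linear algebraic group $E$ act on a variety over $k$. Let $O$ be the orbit of a point whose stabilizer $A$ has unipotent identity component $A^0$. Then for every sufficiently large finite field $\kappa$,*
$$|O(\kappa)|=|E(\kappa)|\cdot|\kappa|^{-\dim A}.$$

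*Proof:* Take $\kappa$ such that the action, the point and all components of $A$ are defined over $\kappa$, and put $\pi=A/A^0$. By Lang's theorem, the $E(\kappa)$-orbits in $O(\kappa)$ correspond bijectively to the conjugacy classes of $\pi$ ([10], I, 2.7). The stabilizer of a point belonging to the class of $c$ is a $\kappa$-form of $A$, on whose component group Frobenius acts as conjugation by $c$.

This form has $|Z_\pi(c)|$ rational components. Each of them has $|\kappa|^{\dim A}$ rational points, being a torsor under a connected unipotent group. So the corresponding $E(\kappa)$-orbit has $|E(\kappa)|\,|\kappa|^{-\dim A}/|Z_\pi(c)|$ elements. Finally, the sum of $1/|Z_\pi(c)|$ over the conjugacy classes is $1$. ∎

## 3. The orbits of the zip group

**(3.1)** Keep the notation of (2.1). Let $Q\supset B$ be a second parabolic, with Levi subgroup $L'\supset T$, and put $N'=U\cap L'$. A bar denotes either of the projections $P\to L$ and $Q\to L'$. Suppose given a bijective homomorphism of algebraic groups
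$$f\colon L\to L'\qquad\text{with}\qquad df=0,\quad f(T)=T,\quad f(N)=N' .$$
Following [9], define the *zip group*
$$E=\{(a,b)\in P\times Q : f(\bar a)=\bar b\},$$
and let it act on $G$ by $(a,b)\cdot g=agb^{-1}$.

As a variety, $E\cong P\times U_Q$. Since $\dim L=\dim L'$, we have $\dim U_Q=d$. Thus $E$ is connected, $\dim E=\dim G$, and $|E(\kappa)|=|P(\kappa)|\,|\kappa|^d$ for sufficiently large $\kappa$.

**(3.2) Lemma:** *If $v,w\in{}^JW$, and $\dot v$ and $\dot w$ lie in the same $E$-orbit, then $v=w$.*

*Proof:* By symmetry we may assume $\ell(w)\le\ell(v)$. Write $a\dot v=\dot wb$ with $(a,b)\in E$. Let $a\in ByB$ and $b\in BzB$, so that $y\in W_J$. The map $f$ carries the Bruhat cell of $\bar a$ in $L$ bijectively onto the Bruhat cell of $\bar b$ in $L'$. Comparing dimensions gives $\ell(y)=\ell(z)$.

By (2.1)(a) and (b) we have $a\dot v\in ByvB$, and $\dot wb\in Bwz'B$ for some $z'\le z$. Hence $yv=wz'$, and
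$$\ell(y)+\ell(v)=\ell(wz')\le\ell(w)+\ell(z')\le\ell(v)+\ell(y).$$
Equality must hold throughout. So $\ell(w)=\ell(v)$ and $w\le wz'=yv$.

Concatenate reduced words for $y$ and $v$. The result is a reduced word for $yv$, so it has a subword that is a reduced word for $w$. This subword cannot begin with a letter from $J$, and therefore uses no letter of the word for $y$. Thus $w\le v$. As the lengths are equal, $w=v$. ∎

**(3.3) Lemma:** *Let $w\in{}^JW$, and let $A$ be the stabilizer of $\dot w$ in $E$. Then $A^0$ is unipotent and $\dim A\le d-\ell(w)$.*

*Proof:* Through the first projection we identify $A$ with
$$\bigl\{a\in P\cap{}^wQ : \overline{\dot w^{-1}a\dot w}=f(\bar a)\bigr\}.$$

*Step 1: $A^0\subset U\cap{}^wU$.* Let $X$ be the $P$-orbit of $\dot wU$ in $G/U$. The group $P\cap{}^wU$ and the Lie algebra $\operatorname{Lie}P\cap\operatorname{Lie}{}^wU$ are both spanned by the roots common to $P$ and ${}^wU$. So the orbit map is separable and $X\cong P/(P\cap{}^wU)$. These common roots are positive by (2.1)(a), so $P\cap{}^wU\subset U$. We obtain a morphism
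$$\rho\colon X\to P/U,\qquad a\dot wU\mapsto aU .$$

On the other hand, $f$ induces a morphism $\bar f$ from $P/U=L/N$ to $Q/U=L'/N'$, with zero differential. For $a\in A$ we have $\bar f(aU)=\dot w^{-1}a\dot wU$, and hence
$$aU=\rho\bigl(\dot w\,\bar f(aU)\bigr).$$
By (2.2) the orbit $AU/U$ is finite, so $A^0\subset U$. For $a\in A^0$ it follows that $\dot w^{-1}a\dot w\in f(N)U_Q=U$.

*Step 2: $A\cap N$ is finite.* Since $N\subset{}^wU$, we have a homomorphism
$$\gamma\colon N\to N',\qquad u\mapsto\overline{\dot w^{-1}u\dot w}.$$
It agrees with $f$ on $H=(A\cap N)^0$. Let $V\subset N$ be the subgroup generated by the $T$-conjugates of $H$. It is closed because $H$ is connected. Both $\gamma$ and $f$ transform conjugation by $T$ into conjugation by $T$, through the bijections $t\mapsto\dot w^{-1}t\dot w$ and $t\mapsto f(t)$ respectively. So $\gamma(V)$ and $f(V)$ both equal the group generated by the $T$-conjugates of $\gamma(H)=f(H)$.

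In particular $\dim\gamma(V)=\dim V$, so $\gamma$ kills no root group of $V$. Conjugation by $\dot w^{-1}$ therefore carries every root group of $V$ into $L'$ rather than into $U_Q$. By (2.1)(c), $\dot w^{-1}V\dot w\subset L'$. The equation $\gamma=f$ on $H$ now reads
$$u=\dot w\,f(u)\,\dot w^{-1}\qquad(u\in H),$$
and (2.2) gives $H=1$.

By the two steps, multiplication is a morphism $A^0\times N\to U\cap{}^wU$ with finite fibres. Hence
$$\dim A\le\bigl(\dim U-\ell(w)\bigr)-\dim N=d-\ell(w).\qquad ∎$$

**(3.4) Theorem:** *The elements $\dot w$, $w\in{}^JW$, form a system of representatives for the $E$-orbits in $G$. The orbit of $\dot w$ has codimension $d-\ell(w)$.*

*Proof:* Let $G^w$ be the orbit of $\dot w$, and let $c_w$ be its codimension. Since $\dim E=\dim G$, the stabilizer also has dimension $c_w$. For sufficiently large $\kappa$, Lemmas (2.4) and (3.3) give
$$|G^w(\kappa)|=|P(\kappa)|\,|\kappa|^{d-c_w}\ \ge\ |P(\kappa)|\,|\kappa|^{\ell(w)} .$$
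The $G^w$ are disjoint by (3.2). Using (2.1)(d), we find
$$|G(\kappa)|\ \ge\ \sum_{w\in{}^JW}|G^w(\kappa)|\ \ge\ |P(\kappa)|\sum_{w\in{}^JW}|\kappa|^{\ell(w)}\ =\ |G(\kappa)| .$$
So $c_w=d-\ell(w)$ for all $w$, and the $G^w$ cover $G(\kappa)$. Every point of $G(k)$ is rational over such a field $\kappa$. ∎

**(3.5) Corollary:** *Let $G$ act diagonally on $Z=(G\times G)/E$. For every algebraically closed field $k'\supset k$, the points $(1,\dot w)E$, $w\in{}^JW$, form a system of representatives for the $G(k')$-orbits in $Z(k')$. The orbit of $(1,\dot w)E$ has codimension $d-\ell(w)$.*

*Proof:* Consider the smooth surjections $Z\leftarrow G\times G\to G$, the second being $(a,b)\mapsto a^{-1}b$. The $G$-orbits on the left and the $E$-orbits on the right have the same inverse images, namely the double cosets of the diagonal and $E$. Taking inverse images preserves codimension. So the case $k'=k$ follows from (3.4).

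The orbits are thus finitely many disjoint locally closed subschemes containing all closed points of $Z$. They therefore cover the scheme $Z$, and (2.3) gives the assertion for any $k'$. ∎

## 4. Applications to $Z_J$ and to F-zips

It remains to recognize the spaces in Theorems 1–3 as homogeneous spaces $(G\times G)/E$. This translation is known; compare [9], Section 12. We include the verification.

**(4.1)** We recall the setting of [8], Section 3. Let $\hat G$ be a reductive group over $\mathbb F_q$, with identity component $G$ and Frobenius endomorphism $F$, and let $G^1$ be a connected component. Extend scalars to $k$, and choose $T\subset B\subset G$ stable under $F$. Choose $\nu\in G^1(k)$ normalizing $B$ and $T$; it induces an automorphism $\delta$ of $(W,I)$.

Write $P_J\supset B$ for the parabolic of type $J$. If $y$ is the shortest element of $W_JyW_K$, we say that two parabolics of $G_S$ of types $J$ and $K$ have *relative position* $y$ if, as a pair, they are fppf-locally conjugate to $(P_J,{}^yP_K)$.

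Fix $J,K\subset I$ and $x\in W$, all defined over $\mathbb F_q$, such that ${}^x\delta(J)=K$ and $x$ is shortest in $W_KxW_{\delta(J)}$. Consider triples $(P',Q',g)$, where $P'$ and $Q'$ are parabolics of types $J$ and $K$, where $g\in G^1$, and where $(Q',{}^gF(P'))$ has relative position $x$. Then $Z_J$ is the fppf sheaf of classes $[P',Q',g]$ of such triples, with $g$ taken in $U_{Q'}\backslash G^1/F(U_{P'})$. The group $G\times G$ acts by
$$(a,b)\cdot[P',Q',g]=[{}^aP',\,{}^bQ',\,bgF(a)^{-1}].$$
The action of $G$ in Theorem 3 is the diagonal one.

**(4.2)** Put $P=P_J$, $Q=P_K$ and $g_0=\dot x\nu$. The condition ${}^x\delta(J)=K$ gives ${}^{g_0}L=L'$, and the minimality of $x$ gives ${}^{g_0}N=N'$. Hence
$$f(l)=g_0F(l)g_0^{-1}$$
satisfies the hypotheses of (3.1). Define
$$z_0=[P,Q,g_0],\qquad z_w=(1,\dot w)\cdot z_0=[P,{}^wQ,\dot wg_0].$$

**(4.3) Lemma:** *The orbit map of $z_0$ induces an isomorphism $(G\times G)/E\cong Z_J$.*

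*Proof:* Put $R={}^{g_0}P$. Take a point $[P',Q',g]$ and work fppf-locally. Using the first factor of $G\times G$ we arrange that $P'=P$. Using the second we arrange that $(Q',{}^gP)=(Q,R)$. Then $g\in g_0P$. Since $F\colon P\to P$ is faithfully flat, we can write $g=g_0F(a)^{-1}$ with $a\in P$, and our point is $(a,1)\cdot z_0$. So the action is transitive.

The parabolics $Q$ and $R$ have the common Levi subgroup $L'$. A pair $(a,b)$ fixes $z_0$ if and only if $a\in P$, $b\in Q$ and $bg_0F(a)^{-1}\in U_Qg_0U_P$. The last condition is equivalent to $\bar b\,f(\bar a)^{-1}\in U_QU_R$.

Let $U_Q^-$ be the unipotent radical of the parabolic opposite to $Q$ with respect to $L'$. No root of $U_R$ is a root of $L'$, so $U_QU_R\subset U_QU_Q^-$ by (2.1)(c). Multiplication $U_Q\times L'\times U_Q^-\to G$ is an open immersion. The condition therefore says that $\bar b=f(\bar a)$, and the stabilizer is $E$. ∎

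Theorem 3 follows from (4.3) and (3.5).

**(4.4) Proof of Theorem 1:** We use the notation of (1.2). Let $G=\mathrm{GL}_n$ over $\mathbb F_p$, and represent permutations by permutation matrices. Let $P$ and $Q$ be the block upper triangular groups with blocks $\Gamma_j$ and $\Delta_j$ respectively, and put $f(l)=xF(l)x^{-1}$. As $x$ is increasing on each $\Gamma_j$, we are in the situation of (3.1).

Let $X_\tau(S)$ be the set of $F$-zip structures of type $\tau$ on $\mathcal O_S^n$. The group $G\times G$ acts on $X_\tau$ by
$$(a,b)\cdot(C^\bullet,D_\bullet,\varphi_\bullet)=\bigl(aC^\bullet,\ bD_\bullet,\ b\circ\varphi_\bullet\circ(a^{(p)})^{-1}\bigr).$$
Two structures are isomorphic precisely when they differ by an element of the diagonal. Moreover $\underline M^w=(1,w)\cdot\underline M^1$.

This action is Zariski-locally transitive. Indeed, given a structure, choose $a$ such that the vectors $ae_m$, $m\in\Gamma_j$, lift a basis of $\mathrm{gr}_C^{i_j}$. Then let $be_{x(m)}\in D_{i_j}$ be a lift of $\varphi_{i_j}((ae_m)^{(p)})$. The given structure equals $(a,b)\cdot\underline M^1$.

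A pair $(a,b)$ fixes $\underline M^1$ if and only if $a\in P$, $b\in Q$ and $\bar b\,xF(\bar a)^{-1}=x$, that is, $(a,b)\in E$. Thus $X_\tau\cong(G\times G)/E$ over $\mathbb F_p$, and (3.5) applies. ∎

Together with (4.3) this identifies $X_\tau$ with $Z_J$ for $\mathrm{GL}_n$, in such a way that $\underline M^w$ corresponds to $z_w$.

**(4.5) Proof of Theorem 2:** By (4.4), the orbits $O^w$ of the points $\underline M^w\in X_\tau(\mathbb F_p)$ partition $X_\tau$ into locally closed subschemes. Suppose first that $M$ is free. A basis gives a morphism $S\to X_\tau$, and we let $S^w$ be the inverse image of $O^w$. By (2.3) it has the required property. That property does not involve the basis, so for general $M$ the locally defined subschemes glue. ∎

## 5. Comparison with the refinement of parabolics

**(5.1)** Two parabolics $P'$, $Q'$ of $G_S$ are in *standard position* if they locally contain a common maximal torus. In that case $\mathrm{Ref}_{Q'}(P')=(P'\cap Q')U_{P'}$ is a parabolic contained in $P'$. For a point $[P_0,Q_0,g]$ of $Z_J$, Moonen and Wedhorn form the sequence
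$$P_{n+1}=\mathrm{Ref}_{Q_n}(P_n),\qquad Q_{n+1}=\mathrm{Ref}_{{}^gF(P_{n+1})}(Q_n),$$
which is defined as long as the pairs involved are in standard position. It is independent of the representative $g$, since $U_{P_0}\subset P_n$ and $U_{Q_0}\subset Q_n$.

Let $Y^w\subset Z_J$ be the subsheaf where the whole sequence is defined and its final value $(P_\infty,Q_\infty)$ has relative position $w$. The $Y^w$ are $G$-stable and pairwise disjoint. In [8] these pieces are written $Y_J^{\mathbf u}$, where $\mathbf u$ is the sequence of all relative positions and $w=u_\infty$. Theorem (3.25) of [8] asserts, in addition to Theorem 3, that $G$ acts on them transitively in the fppf sense. This is contained in the following statement.

**(5.2) Proposition:** *For $w\in{}^JW$ we have $Y^w=O^w$ as subsheaves of $Z_J$.*

*Proof:* Put $g=\dot wg_0$, and let $(P_n,Q_n)$ be the sequence of $z_w$. We first show that $z_w\in Y^w$; a similar computation appears in [4], Section 2.

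We claim that $B\subset P_n$ and ${}^wB\subset Q_n$ for all $n$. This is clear for $n=0$. If it holds for $n$, then $TN\subset B\cap{}^wB\subset P_n\cap Q_n$, so $B=TNU_P\subset P_{n+1}$. Next, ${}^w(TN')={}^gF(TN)$ lies in $Q_n\cap{}^gF(P_{n+1})$, so ${}^wB\subset Q_{n+1}$. This proves the claim. In particular $P_\infty=P_{J'}$ and $Q_\infty={}^wP_{K'}$ for some $J'\subset J$ and $K'\subset K$.

Let $L_\infty$ and $L'_\infty$ be the Levi subgroups of $P_\infty$ and $Q_\infty$ that contain $T$. Since a further refinement changes nothing, a comparison of roots gives
$$L_\infty\subset L'_\infty\subset{}^gF(L_\infty).$$
The outer groups have the same dimension, so $L_\infty=L'_\infty$. Hence $W_{J'}wW_{K'}=W_{J'}w$, and the shortest element of this set is $w$. Thus $z_w\in Y^w$, and so $O^w\subset Y^w$. By Theorem 3 and disjointness, $O^w$ and $Y^w$ have the same geometric points.

For $\mu\in Q_0(S)$ put $z(\mu)=[P_0,Q_0,\mu g]$. Suppose that the sequence of $z(\mu)$ has $n$-th term $(P_n,Q_n)$ and that $\mu\in Q_n(S)$. Then its next term is $(P_{n+1},{}^\mu Q_{n+1})$. A parabolic is its own normalizer, so $z(\mu)$ has the same sequence as $z_w$ if and only if $\mu\in Q_\infty(S)$. In particular the morphism $Q_\infty\to Z_J$, $\mu\mapsto z(\mu)$, sends all geometric points into $O^w$. Since $Q_\infty$ is reduced, it factors through $O^w$.

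Now let $z\in Y^w(S)$. Its parabolics have the same types as those of $z_w$, as one sees at geometric points. After an fppf localization and a translation by $G$, we may assume that its final pair is $(P_\infty,Q_\infty)$. A parabolic lies in at most one parabolic of any given type ([3], Exp. XXVI, 3.8), so the whole sequence of $z$ equals that of $z_w$.

By (4.3) we can write locally $z=(a,b)\cdot z_0$, and then $a\in P$ and $b\in\dot wQ$. Multiplying $(a,b)$ on the right by an element of $E$, we may take $a=1$. So $z=z(\mu)$ with $\mu=b\dot w^{-1}\in Q_0(S)$. By what we have shown, $\mu\in Q_\infty(S)$, and therefore $z\in O^w(S)$. ∎
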